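\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{assume}{Assumption}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Short proofs of the weak and strong mean-field limits\\ for stochastic Cucker-Smale particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, under the original hypotheses, of Rosello's three mean-field theorems for particles with common noise and locally Lipschitz interactions. The strong limit and the propagation of chaos come from ordinary Picard iteration. The iterates have Gaussian moments, and H\"older's inequality, applied with a slightly smaller exponent at each step, shows that $n$ steps contract by a factor $2^{-n}e^{\kappa n^\theta}$ with $\theta<1$. This one estimate gives existence, uniqueness and convergence, together with a linear stability bound in Wasserstein distance. The weak limit is identified by passing to the limit in Riemann sums.

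\medskip
\noindent\textbf{Keywords:} mean-field limit, common noise, propagation of chaos, Picard iteration, Cucker-Smale model.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview of the model.}

Cucker and Smale \cite{CS} describe the formation of a flock by letting each individual steer towards the velocities of the others:
\[
dx^i_t=v^i_t\,dt,\qquad dv^i_t=\frac1N\sum_{j=1}^N\psi(x^i_t-x^j_t)(v^j_t-v^i_t)\,dt .
\]
Noise may act on each individual separately, on the environment, or on the communication weight $\psi$; see \cite{CDP}. All three cases fit into the system
\begin{equation}\label{model}
dX^{i,N}_t=b[\mu^N_t](X^{i,N}_t)\,dt+c[\mu^N_t](X^{i,N}_t)\circ d\beta_t+\sigma(X^{i,N}_t)\circ dB^i_t,
\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{X^{i,N}} .
\end{equation}
Here $X^{i,N}_t\in\R^d$, and $b[\nu](x)=\int b(x,y)\,d\nu(y)$, and likewise for $c$. The common noise $\beta$ is real and the individual noises $B^i$ are $\R^d$-valued. They are independent Brownian motions for a filtration $(\cF_t)$ satisfying the usual conditions.

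For globally Lipschitz kernels the limit $N\to\infty$ is classical; see \cite{Dob}, and \cite{CF} for common noise. The alignment force, however, has a local Lipschitz constant which grows with the velocities. Choi and Salem \cite{ChS} handled a linear common noise through an almost sure bound on the support. The general system \eqref{model} was treated by Rosello \cite{R}, whose results we reprove here. The strong limit in \cite{R} rests on exponential moments, a weighted It\^o estimate for the flow of characteristics, and Kolmogorov's criterion. Together they control the stopping time in a local comparison estimate.

Without common noise, the usual method is that of Bolley, Ca\~nizo and Carrillo \cite{BCC}. One truncates at a large radius, bounds the remainder by exponential moments, and concludes by an Osgood-type argument. Variants appear in \cite{Erny,LGGY,HW}, under hypotheses different from ours. Existence then needs an argument of its own: for example, a compactness argument in \cite{Erny} and an Euler-like scheme in \cite{LGGY}.

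We show that in the setting of \cite{R} the Picard iteration simply converges. Since the common noise coefficient is bounded, all iterates have $L^r$ norms of order $\sqrt r$. The local Lipschitz constant of the drift along them then has $L^r$ norm of order $r^\theta$, with $\theta<1$. We pass from $L^{2p}$ to $L^p$ in $n$ applications of H\"older's inequality, each with $r=2pn$. The first $n$ iterations therefore behave as if the Lipschitz constant were of order $n^\theta$, and the resulting factor $e^{\kappa n^\theta}$ is beaten by the geometric gain $2^{-n}$. The whole estimate is contained in Lemmas \ref{gauss} and \ref{contract}. It uses no stopping time, truncation, It\^o formula or compactness.

The ingredients have a history. That Gaussian tails compensate for growing Lipschitz constants is the idea of \cite{BCC,R}. Playing the growth of $L^r$ norms against H\"older's inequality goes back to Yudovich \cite{Y}. Spreading a fixed loss over $n$ iterations is Ovsyannikov's method, which was applied to stochastic equations in scales of Hilbert spaces by Daletskii \cite{Dal} and by Chargaziya and Daletskii \cite{CD}. We also use Bielecki's exponential weight in time, and we label particles as in Dorogovtsev's equations with interaction \cite{Dor}. Our contribution is to run Ovsyannikov's method in the scale $L^q(\Omega)$ for this problem.

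For the weak limit we claim only economy. As in the work of Hammersley, \v Si\v ska and Szpruch \cite{HSS} on bounded coefficients, we keep $\beta$ in the compactness argument. We then use Riemann sums in the manner of Skorokhod \cite{Sk}. This replaces the martingale problem and the representation theorem in a negative Sobolev space used in \cite{R}.

\subsection{Main results.}

Fix $T>0$ and let $\cC=C([0,T];\R^d)$, with norm $\|\cdot\|_\infty$. For a separable Banach space $E$, let $\cP_p(E)$ be the Polish space of probability measures with finite $p$-th moment, with the distance
\[
W_p[m,m']=\inf_\pi\Big(\int\|x-y\|^p\,d\pi(x,y)\Big)^{1/p},
\]
where $\pi$ ranges over the couplings of $m$ and $m'$. The infimum is attained \cite[Theorem 4.1]{V}. The time marginals of $m\in\cP_p(\cC)$ are denoted by $m_t$. For a list $\bx$ of points of $\R^d$, $|\bx|$ is the sum of their norms. The Stratonovich corrections in \eqref{model} are given by
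\[
s_1(x,y,z)=\tfrac12\big(\nabla_xc(x,y)\,c(x,z)+\nabla_yc(x,y)\,c(y,z)\big),\qquad
(S_2)_i=\tfrac12\sum_{k,l}(\partial_k\sigma_{il})\,\sigma_{kl}.
\]
The factors $\frac12$ are placed differently in some displays of \cite{R}. Our proofs use only the continuity and growth properties of $s_1$ and $S_2$, so they cover either convention. The assumptions and theorems are numbered as in \cite{R}.

\begin{assume}\label{A1}
Each of $f=b,c,\sigma,s_1,S_2$ satisfies $|f(\bx)|\le C(1+|\bx|)$.
\end{assume}

\begin{assume}\label{A2}
The functions $b,c,\sigma,\nabla c,\nabla\sigma$ are locally Lipschitz.
\end{assume}

\begin{theorem}[Weak limit]\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. Suppose that the initial positions are deterministic, that $\mu^N_0\to\mu_0$ in $\cP_2(\R^d)$, and that $\sup_N\int|x|^q\,d\mu^N_0<\infty$ for some $q>2$. Then a subsequence of $(\mu^N)$ converges in law in $\cP_2(\cC)$ to a martingale solution of the limiting equation \eqref{spde} with initial value $\mu_0$.
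\end{theorem}

The strong results use the following hypotheses instead.

\begin{assume}\label{A3}
There is no individual noise: $\sigma=0$.
\end{assume}

\begin{assume}\label{A4}
The kernel $c$ is bounded, and $|f(\bx)|\le C(1+|\bx|)$ for $f=b,s_1$.
\end{assume}

\begin{assume}\label{A5}
For some $\theta\in(0,1)$,
\begin{align*}
|f(\bx)-f(\by)|&\le C(1+|\bx|+|\by|)^{2\theta}\,|\bx-\by|\qquad(f=b,s_1),\\
|c(\bx)-c(\by)|&\le C(1+|\bx|+|\by|)^{\theta}\,|\bx-\by| .
\end{align*}
\end{assume}

They hold with $\theta=\frac12$ for the Cucker-Smale system perturbed by $\frac1N\sum_j\phi(x^i-x^j)\mathcal R(v^j-v^i)\circ d\beta$, when $\psi,\phi$ are bounded with bounded derivatives and $\mathcal R\in C_c^\infty$.

\begin{theorem}[Strong limit]\label{T2}
Let Assumptions \ref{A3}--\ref{A5} hold, let $K\subset\R^d$ be compact and let $p\ge2$. For each $\mu_0\in\cP(K)$, equation \eqref{spde} has a unique solution $\mu$ of the transport form (Definition \ref{transport}). If the particles start from deterministic points of $K$, then
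\begin{equation}\label{dobrushin}
\E\,W_p^p[\mu^N,\mu]\le C\,W_p^p[\mu^N_0,\mu_0],
\end{equation}
where $C$ depends only on $p,K,T$ and the coefficients. In particular, if $\mu^N_0\to\mu_0$ in $\cP_p(\R^d)$, then $\mu^N\to\mu$ in $L^p(\Omega;\cP_p(\cC))$.
\end{theorem}

In \cite{R}, the bound \eqref{dobrushin} is obtained only up to a stopping time. Let $(\cF^\beta_t)$ be the augmented filtration of $\beta$.

\begin{theorem}[Propagation of chaos]\label{T3}
In the setting of Theorem \ref{T2}, start the particles instead from $\cF_0$-measurable i.i.d.\ variables $X^i_0$ with law $\mu_0$. Let $X^i$ solve the characteristic equation \eqref{chara} of $\mu$ with initial value $X^i_0$. Then $\mu$ is a version of the conditional law of $X^i$ given $\cF^\beta_T$, and
\[
\mu^N\to\mu\ \text{ in }L^p(\Omega;\cP_p(\cC)),\qquad X^{i,N}\to X^i\ \text{ in }L^p(\Omega;\cC).
\]
Moreover, for all $r\ge1$ and $\phi_1,\dots,\phi_r\in C_b(\cC)$,
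\[
\E\big[\phi_1(X^{1,N})\cdots\phi_r(X^{r,N})\,\big|\,\cF^\beta_T\big]\to\prod_{j=1}^r\langle\phi_j,\mu\rangle\quad\text{in }L^1(\Omega).
\]
\end{theorem}

\subsection{It\^o form.}

Put $a(x,y,z)=b(x,y)+s_1(x,y,z)+S_2(x)$ and $a[\nu](x)=\iint a(x,y,z)\,d\nu(y)\,d\nu(z)$. As in \cite{R}, the meaning of \eqref{model} is the It\^o system
\begin{equation}\label{ito}
dX^{i,N}_t=a[\mu^N_t](X^{i,N}_t)\,dt+c[\mu^N_t](X^{i,N}_t)\,d\beta_t+\sigma(X^{i,N}_t)\,dB^i_t .
\end{equation}
Set $L[\nu]\varphi=a[\nu]\cdot\nabla\varphi+\frac12\mathrm{Tr}\big((\sigma\sigma^T+c[\nu]c[\nu]^T)\nabla^2\varphi\big)$.

\begin{define}
A continuous adapted measure-valued process $(\mu_t)$ solves the limiting equation if, for every $\varphi\in C^2_c(\R^d)$, almost surely for all $t\le T$,
\begin{equation}\label{spde}
\langle\varphi,\mu_t\rangle=\langle\varphi,\mu_0\rangle+\int_0^t\langle L[\mu_s]\varphi,\mu_s\rangle\,ds+\int_0^t\langle c[\mu_s]\cdot\nabla\varphi,\mu_s\rangle\,d\beta_s .
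\end{equation}
A martingale solution is a solution on some filtered probability space, driven by some Brownian motion of that filtration.
\end{define}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $Z^*_t=\sup_{s\le t}|Z_s|$. For $q\ge2$, a real continuous local martingale $M$ starting at $0$ satisfies $\|M^*_t\|_q\le C\sqrt q\,\|[M]_t^{1/2}\|_q$ with $C$ universal. This is the Burkholder-Davis-Gundy inequality with the constant of Davis \cite{Davis}; see also \cite{BY}. Applying it to each coordinate and using Minkowski's inequality, we get, for a Brownian motion $W$,
\begin{equation}\label{bdg}
\Big\|\Big(\int_0^\cdot H_s\,dW_s\Big)^*_t\Big\|_q\le C_d\sqrt q\,\Big(\int_0^t\|H_s\|_q^2\,ds\Big)^{1/2}.
\end{equation}

\section{Weak mean-field convergence}

In this section the hypotheses are those of Theorem \ref{T1}, and constants do not depend on $N$. Section \ref{strong} does not use it.

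\subsection{Estimates for the particle system.}

Fix $0<\alpha<\frac12-\frac1q$. For $x\in\cC$ let $|x|_\alpha=|x_0|+\sup_{s\ne t}|x_t-x_s|/|t-s|^\alpha$.

\begin{lemma}\label{moments}
System \eqref{ito} has a unique solution on $[0,T]$, and $\sup_N\E\int|x|_\alpha^q\,d\mu^N(x)<\infty$.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz, so there is a unique solution up to explosion. Let $\tau$ be the first time some particle has norm at least $R$, and let $h(t)=\frac1N\sum_i\E\big[((X^{i,N})^*_{t\wedge\tau})^q\big]$. By Assumption \ref{A1} and Jensen's inequality, the $q$-th power of each coefficient in \eqref{ito} is at most
\[
C\Big(1+|X^{i,N}_t|^q+\frac1N\sum_j|X^{j,N}_t|^q\Big).
\]
Apply \eqref{bdg} and H\"older's inequality in time, and average over $i$. This gives $h(t)\le C+C\int_0^th(s)\,ds$, so $h(T)\le C$ uniformly in $R$. Hence there is no explosion, and the bound holds without $\tau$. The same inequalities on $[s,t]$ now give
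\[
\frac1N\sum_i\E|X^{i,N}_t-X^{i,N}_s|^q\le C|t-s|^{q/2}.
\]
Kolmogorov's criterion, applied to a particle whose index is drawn uniformly at random, concludes the proof.
\end{proof}

\subsection{Tightness.}

We use the following description of convergence \cite[Theorem 6.9]{V}. A sequence converges in $\cP_2(E)$ if and only if it converges weakly and integrates $\|x\|^2$ uniformly. In that case the integrals of all continuous functions of at most quadratic growth converge.

The sets $\{|x|_\alpha\le r\}$ are compact in $\cC$, and $q>2$. So each set $\{m:\int|x|_\alpha^q\,dm\le R\}$ is tight and integrates $\|x\|_\infty^2$ uniformly, and is therefore relatively compact in $\cP_2(\cC)$. By Lemma \ref{moments} and Markov's inequality, the pairs $(\mu^N,\beta)$ are tight in $\cP_2(\cC)\times C([0,T];\R)$. We pass to a subsequence which converges in law to a pair $(\mu,\tilde\beta)$. The marginal of $\mu$ at time $0$ is $\mu_0$, and $\E\int\|x\|_\infty^2\,d\mu<\infty$ by Fatou's lemma.

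\subsection{Proof of the weak convergence.}

For $s_1,\dots,s_k\le s$, the vector $(\mu^N_{s_j},\beta_{s_j})_{j\le k}$ is independent of $(\beta_t-\beta_s)_{t\ge s}$. Independence is preserved by limits in law. Hence $\tilde\beta$ is a Brownian motion for the augmented filtration generated by $(\mu_t,\tilde\beta_t)$.

Fix $\varphi\in C^2_c(\R^d)$ and $t\in(0,T]$. Let $t_j=jt/k$, and put $[s]=t_j$ for $s\in[t_j,t_{j+1})$. For $m\in\cP_2(\cC)$ and a real continuous path $w$, define
\begin{align*}
F(m)&=\langle\varphi,m_t-m_0\rangle-\int_0^t\langle L[m_s]\varphi,m_s\rangle\,ds, &
G_s(m)&=\langle c[m_s]\cdot\nabla\varphi,m_s\rangle,\\
I_k(m,w)&=\sum_{j<k}G_{t_j}(m)(w_{t_{j+1}}-w_{t_j}), &
D_k(m)&=\int_0^t|G_s(m)-G_{[s]}(m)|^2\,ds .
\end{align*}
Both $F(m)$ and $G_s(m)$ are integrals against $m^{\otimes3}$ of continuous functions on $\cC^3$ of at most quadratic growth. They are therefore continuous in $m$. Also, $G_s(m)$ is continuous in $s$, and $|G_s(m)|^2\le C(1+\int\|x\|_\infty^2\,dm)$. It follows that $I_k$ and $D_k$ are continuous, that $D_k(\mu^N)$ is bounded in $L^{q/2}$, and that $\E D_k(\mu)\to0$ as $k\to\infty$ by dominated convergence.

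By It\^o's formula,
\[
F(\mu^N)-I_k(\mu^N,\beta)=\int_0^t(G_s-G_{[s]})(\mu^N)\,d\beta_s+\frac1N\sum_i\int_0^t(\sigma^T\nabla\varphi)(X^{i,N}_s)\cdot dB^i_s .
\]
The $N+1$ stochastic integrals are orthogonal and $\sigma^T\nabla\varphi$ is bounded, so
\[
\E|F(\mu^N)-I_k(\mu^N,\beta)|^2\le\E D_k(\mu^N)+C/N .
\]
Let $N\to\infty$, using Fatou's lemma on the left and uniform integrability on the right. We obtain $\|F(\mu)-I_k(\mu,\tilde\beta)\|_2^2\le\E D_k(\mu)$. By It\^o's isometry, $\|I_k(\mu,\tilde\beta)-\int_0^tG_s(\mu)\,d\tilde\beta_s\|_2^2=\E D_k(\mu)$. Letting $k\to\infty$ gives $F(\mu)=\int_0^tG_s(\mu)\,d\tilde\beta_s$ almost surely. Both sides are continuous in $t$, so \eqref{spde} holds. This proves Theorem \ref{T1}.\qed

\section{Strong mean-field convergence}\label{strong}

From now on Assumptions \ref{A3}--\ref{A5} hold and $K$ is fixed. Constants may depend on $p,K,T$ and the coefficients, but on nothing else.

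\subsection{Stochastic characteristics.}

\begin{define}\label{transport}
Let $\mu$ be a random element of $\cP_2(\cC)$ with adapted marginals and $\E\int\|x\|_\infty^2\,d\mu<\infty$. Its characteristics are the solutions of
\begin{equation}\label{chara}
dX^\mu_t(x)=a[\mu_t](X^\mu_t(x))\,dt+c[\mu_t](X^\mu_t(x))\,d\beta_t,\qquad X^\mu_0(x)=x .
\end{equation}
We say that $\mu$ is of the transport form if, for a version of $X^\mu$ jointly measurable in $(x,\omega)$, $\mu$ is almost surely the image of $\mu_0$ under $x\mapsto X^\mu(x)$.
\end{define}

For given $\mu$, \eqref{chara} is an ordinary SDE whose coefficients are adapted, locally Lipschitz and of linear growth, so it has a unique solution. By Fubini's theorem, the choice of measurable version does not affect the definition.

We treat particles and characteristics together by giving them labels. Let $(U,\pi)$ be a probability space, and write $\overline Z=\int Z(v)\,d\pi(v)$. A \emph{field} is a jointly measurable map $X:U\times\Omega\to\cC$ such that every $X(u)$ is adapted and $\overline{X^*_T}<\infty$ almost surely. We identify two fields if they agree almost surely at every label. Regard $c$ as a function of three variables which ignores the third. For $f=a,c$ put
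\[
f^X_t(u)=\iint f\big(X_t(u),X_t(v),X_t(v')\big)\,d\pi(v)\,d\pi(v').
\]
For a measurable map $\xi:U\to K$, the \emph{Picard map} is
\begin{equation}\label{picard}
(\Phi_\xi X)_t(u)=\xi(u)+\int_0^ta^X_s(u)\,ds+\int_0^tc^X_s(u)\,d\beta_s .
\end{equation}
The integrands are continuous, and they are adapted because the filtration is complete. If jointly measurable variables converge in probability for every value of a parameter, their limit has a jointly measurable version \cite{SY}. Applied to Riemann sums, this gives a version of $\Phi_\xi X$ which is again a field.

\subsection{Properties of the coefficients.}

All that we need is a constant $\Lambda>0$ such that, for $\bx,\by\in(\R^d)^3$,
\begin{gather}
|a(\bx)|\le\Lambda(1+|\bx|),\qquad|c(\bx)|\le\Lambda,\label{growth}\\
|a(\bx)-a(\by)|\le\Lambda\,\ell^{2\theta}|\bx-\by|,\qquad|c(\bx)-c(\by)|\le\Lambda\,\ell^{\theta}|\bx-\by|,\label{lip}
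\end{gather}
where $\ell=1+|\bx|+|\by|$. These bounds follow at once from Assumptions \ref{A3}--\ref{A5}.

\subsection{Estimates for the stochastic characteristics.}

\begin{lemma}[Gaussian moments]\label{gauss}
There is a constant $M$ such that the set $\cG$ of fields satisfying
\[
\|X^*_t(u)\|_q\le M\sqrt q\,e^{6\Lambda t}\qquad\text{for all }q\ge2,\ t\le T,\ u\in U
\]
is mapped into itself by every $\Phi_\xi$ and contains every fixed point of every $\Phi_\xi$.
\end{lemma}

\begin{proof}
For any field $X$, \eqref{growth} gives
\begin{equation}\label{pathwise}
(\Phi_\xi X)^*_t(u)\le\Gamma(u)+\Lambda\int_0^t\big(X^*_s(u)+2\overline{X^*_s}\big)\,ds,
\end{equation}
where $\Gamma(u)=\max_K|x|+\Lambda T+\big(\int_0^\cdot c^X_s(u)\,d\beta_s\big)^*_T$. Since $|c^X|\le\Lambda$, \eqref{bdg} gives $\|\Gamma(u)\|_q\le C_0\sqrt q$, whatever $X$ is. Take $M=2C_0$.

If $X\in\cG$, the right-hand side of \eqref{pathwise} has $L^q$ norm at most
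\[
\tfrac12M\sqrt q+3\Lambda M\sqrt q\int_0^te^{6\Lambda s}\,ds\le M\sqrt q\,e^{6\Lambda t}.
\]
If $X$ is a fixed point, add \eqref{pathwise} to its $\pi$-average. The almost surely bounded function $h_t=X^*_t(u)+\overline{X^*_t}$ satisfies $h_t\le\Gamma(u)+\overline\Gamma+5\Lambda\int_0^th_s\,ds$. By Gr\"onwall's lemma $X^*_t(u)\le(\Gamma(u)+\overline\Gamma)e^{5\Lambda t}$, so $X\in\cG$.
\end{proof}

\begin{lemma}[Contraction of the iterates]\label{contract}
For $p\ge2$ there is a constant $\kappa$ with the following property. Let $X,Y\in\cG$ and $\eta(u)=\|(X-Y)^*_T(u)\|_{2p}$. Then for all $\xi$, $u$ and $n\ge0$,
\[
\|(\Phi_\xi^nX-\Phi_\xi^nY)^*_T(u)\|_p\le2^{-n}e^{\kappa n^\theta}\big(\eta(u)+\overline\eta\big).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear, so fix $n\ge1$. The iterates $X^k=\Phi_\xi^kX$ and $Y^k=\Phi_\xi^kY$ belong to $\cG$. Put $w=\eta+\overline\eta$, and note that $\overline w\le2w(u)$ for every $u$. Define
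\[
r=2pn,\qquad\frac1{q_k}=\frac1{2p}+\frac kr\quad(0\le k\le n),\qquad\lambda=An^\theta,
\]
with $A$ to be chosen. Thus $q_0=2p$ and $q_n=p$. We prove by induction on $k\le n$ that
\begin{equation}\label{induction}
\|(X^k-Y^k)^*_t(u)\|_{q_k}\le2^{-k}e^{\lambda t}w(u)\qquad\text{for all }t,u .
\end{equation}
The case $k=n$, $t=T$ is the lemma, with $\kappa=AT$.

For $k=0$ there is nothing to prove. Assume \eqref{induction} for some $k<n$. Below, $C$ does not depend on $n$, $k$ or $A$. Apply \eqref{lip} with $\bx=(X^k_s(u),X^k_s(v),X^k_s(v'))$ and with $\by$ the same triple for $Y^k$. The definition of $\cG$ gives $\|\ell\|_{2r}\le C\sqrt n$, and so
\[
\|\ell^{2\theta}\|_r\le Cn^\theta,\qquad\|\ell^\theta\|_r\le Cn^{\theta/2}.
\]
The induction hypothesis gives $\|\bx-\by\|_{q_k}\le2^{-k}e^{\lambda s}(w(u)+w(v)+w(v'))$. Use H\"older's inequality with $1/q_{k+1}=1/r+1/q_k$, and integrate in $v$ and $v'$. Since $w(u)+2\overline w\le5w(u)$, we get
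\begin{align*}
\|a^{X^k}_s(u)-a^{Y^k}_s(u)\|_{q_{k+1}}&\le Cn^{\theta}\,2^{-k}e^{\lambda s}w(u),\\
\|c^{X^k}_s(u)-c^{Y^k}_s(u)\|_{q_{k+1}}&\le Cn^{\theta/2}\,2^{-k}e^{\lambda s}w(u).
\end{align*}
Insert these bounds in \eqref{picard} and apply \eqref{bdg}, noting that $2\le q_{k+1}\le2p$:
\begin{align*}
\|(X^{k+1}-Y^{k+1})^*_t(u)\|_{q_{k+1}}
&\le C2^{-k}w(u)\Big[n^\theta\int_0^te^{\lambda s}\,ds+\Big(n^\theta\int_0^te^{2\lambda s}\,ds\Big)^{1/2}\Big]\\
&\le C\big(A^{-1}+A^{-1/2}\big)\,2^{-k}e^{\lambda t}w(u).
\end{align*}
Choosing $A$ so that $C(A^{-1}+A^{-1/2})\le\frac12$ completes the induction.
\end{proof}

\begin{proposition}\label{fixed}
Each $\Phi_\xi$ has a unique fixed point $X^\xi$. For all measurable $\xi,\zeta:U\to K$, all $u\in U$ and $p\ge2$,
\begin{equation}\label{stab}
\|(X^\xi-X^\zeta)^*_T(u)\|_p\le C\Big(|\xi(u)-\zeta(u)|+\int|\xi-\zeta|\,d\pi\Big).
\end{equation}
\end{proposition}

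\begin{proof}
Since $\theta<1$, the sum $S=\sum_{n\ge0}2^{-n}e^{\kappa n^\theta}$ is finite. Two fixed points belong to $\cG$ by Lemma \ref{gauss}, so they coincide by Lemma \ref{contract} with $n\to\infty$.

Take any $X\in\cG$, for instance $X=0$, and apply Lemma \ref{contract} to $\Phi_\xi X$ and $X$:
\begin{equation}\label{series}
\sum_{n\ge0}\|(\Phi_\xi^{n+1}X-\Phi_\xi^nX)^*_T(u)\|_p\le S\big(\eta(u)+\overline\eta\big),\qquad\eta(u)=\|(\Phi_\xi X-X)^*_T(u)\|_{2p}.
\end{equation}
The function $\eta$ is bounded, and $p$ is arbitrary. So $\Phi_\xi^nX(u)$ converges in $\cC$ almost surely for each $u$, and in every $L^p$ uniformly in $u$. Define the limit to be $0$ where it does not exist. It is a field, it belongs to $\cG$ by Fatou's lemma, and it is a fixed point by Lemma \ref{contract} with $n=1$.

Finally, start the iteration from $X=X^\zeta$. Then $\Phi_\xi X-X=\xi-\zeta$, so $\eta=|\xi-\zeta|$, and \eqref{series} gives \eqref{stab}.
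\end{proof}

The construction can be carried out on $(\Omega,\cF^\beta_T,(\cF^\beta_t))$. By uniqueness, we may therefore take $X^\xi$ to be $(\cF^\beta_t)$-adapted and jointly measurable for $\cF^\beta_T$.

\subsection{Proof of the strong convergence.}

We apply Proposition \ref{fixed} with three sets of labels.

\emph{The limit.} Take $(U,\pi)=(K,\mu_0)$ and $\xi(x)=x$. If $\mu$ is the image of $\mu_0$ under a field $X$, then $f^X_t(x)=f[\mu_t](X_t(x))$ for $f=a,c$. So the equation $X=\Phi_\xi X$ says exactly that $X(x)$ solves \eqref{chara} for all $x\in K$. The fixed point thus defines a measure $\mu$ of the transport form, whose moments are finite by Lemma \ref{gauss}. Conversely, the characteristics of any measure of the transport form are a fixed point, so $\mu$ is unique. To obtain \eqref{spde}, apply It\^o's formula to $\varphi(X^\mu_t(x))$ and integrate against $\mu_0$. The stochastic Fubini theorem applies because $c[\mu_s]\cdot\nabla\varphi$ is bounded.

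For any other labels, if $\xi$ has law $\mu_0$ under $\pi$, a change of variables shows that $u\mapsto X^\mu(\xi(u))$ is a fixed point of $\Phi_\xi$. Hence
\begin{equation}\label{relabel}
X^\xi(u)=X^\mu(\xi(u)).
\end{equation}

\emph{The particles.} Take $U=\{1,\dots,N\}$ with the uniform measure, and $\xi(i)=X^{i,N}_0$. The fixed point equation is now \eqref{ito}. By \eqref{relabel}, $\mu^N$ is the solution of the transport form starting from $\mu^N_0$, and $X^{i,N}=X^{\mu^N}(X^{i,N}_0)$.

\emph{The comparison.} Let $\mu,\nu$ be the solutions starting from $\mu_0,\nu_0\in\cP(K)$. Take $U=K\times K$, let $\pi$ be a coupling of $\mu_0$ and $\nu_0$ which is optimal for $W_p$, and let $\xi,\zeta$ be the two coordinates. By \eqref{stab} and \eqref{relabel},
\begin{equation}\label{flow}
\E\|X^\mu(x)-X^\nu(y)\|_\infty^p\le C\big(|x-y|^p+W_p^p[\mu_0,\nu_0]\big)\qquad\text{for all }x,y\in K .
\end{equation}
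The image of $\pi$ under $(x,y)\mapsto(X^\mu(x),X^\nu(y))$ couples $\mu$ and $\nu$. Integrating \eqref{flow} against $\pi$ therefore gives
\[
\E\,W_p^p[\mu,\nu]\le C\,W_p^p[\mu_0,\nu_0].
\]
The choice $\nu=\mu^N$ is \eqref{dobrushin}, and Theorem \ref{T2} is proved.\qed

\begin{remark}
In \cite{R} the transport form is defined with a version of the flow which is continuous in $x$. Such a version exists by Kolmogorov's criterion and \eqref{flow}, applied with $\nu=\mu$, $p>d$ and $K$ an arbitrarily large cube.
\end{remark}

\subsection{Propagation of chaos.}

We condition on the initial data. For $\bx\in K^N$, let $Z(\bx)$ be the solution of \eqref{ito} starting from $\bx$. It is $(\cF^\beta_t)$-adapted, and continuous in probability in $\bx$ by \eqref{flow}. So it has a version which is jointly measurable for $\cF^\beta_T$, as does $X^\mu$.

The vector $\mathbf X_0=(X^1_0,\dots,X^N_0)$ is $\cF_0$-measurable, hence independent of $\cF^\beta_T$. It may therefore be substituted for $\bx$ in \eqref{ito}, and $X^i_0$ for $x$ in \eqref{chara}. Indeed, the Riemann sums of the stochastic integrals converge in probability for each value of the parameter, and so, by Fubini's theorem, also after substitution. Pathwise uniqueness gives
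\[
(X^{i,N})_{i\le N}=Z(\mathbf X_0),\qquad X^i=X^\mu(X^i_0).
\]
Integrate \eqref{dobrushin} and \eqref{flow} against the law of $\mathbf X_0$:
\[
\E\,W_p^p[\mu^N,\mu]+\E\|X^{i,N}-X^i\|_\infty^p\le C\,\E\,W_p^p[\mu^N_0,\mu_0].
\]
By the law of large numbers, $\mu^N_0\to\mu_0$ weakly almost surely. As $K$ is compact, the right-hand side tends to $0$ by bounded convergence. This proves the two $L^p$ limits.

Independence also gives, for distinct indices $i_1,\dots,i_r$,
\[
\E\Big[\prod_{j=1}^r\phi_j(X^{i_j})\,\Big|\,\cF^\beta_T\Big]=\prod_{j=1}^r\int\phi_j(X^\mu(x))\,d\mu_0(x)=\prod_{j=1}^r\langle\phi_j,\mu\rangle .
\]
The case $r=1$ identifies $\mu$ as the conditional law of $X^i$. Finally, $\prod_j\phi_j(X^{j,N})\to\prod_j\phi_j(X^j)$ in $L^1$ by bounded convergence, and conditional expectation is continuous on $L^1$. This proves Theorem \ref{T3}.\qed

\end{document}
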